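\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill\rule{2mm}{2mm}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof that quasisymmetric maps of $N\times\Q_m$ are bilipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Dymarz's theorem that every quasisymmetric map of $N\times\Q_m$ onto itself is bilipschitz, where $N$ is a nilpotent Lie group with any admissible metric. The proof consists of one covering estimate, applied to the map and to its inverse. It uses only that $N$ is connected and Ahlfors regular and that $\Q_m$ is totally disconnected without isolated points.
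\end{abstract}

\section{Introduction}

A quasisymmetric map controls ratios of distances, and in general it need not control the distances themselves: the map $x\mapsto x|x|$ of $\R$ is an example. Dymarz showed in \cite{Dy} that this flexibility disappears after taking a product with the $m$-adics.

\begin{thm}[Dymarz]\label{mainthm}
Let $N$ be a nontrivial simply connected nilpotent Lie group with an admissible metric $d_\varphi$, and let $m\geq 2$. Every quasisymmetric map of $N\times\Q_m$ onto itself is bilipschitz.
\end{thm}

Admissible metrics are defined in Section \ref{metricSEC}. They include the Carnot-Carath\'eodory metrics on Carnot groups.

The original proof views $N\times\Q_m$ as the parabolic visual boundary of a millefeuille space, one of the model spaces for amenable hyperbolic groups introduced in \cite{CCMT}. It shows that quasi-isometries of that space respect height, using the coarse topology of Farb and Mosher \cite{FM} together with results of \cite{FM,Ah} on quasi-isometries that permute level sets. Our proof stays in $N\times\Q_m$ and needs none of this. We obtain Theorem \ref{mainthm} from the following statement, whose proof takes about a page.

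\begin{thm}\label{generalthm}
Let $X$ be a connected metric space that is Ahlfors $Q$-regular with constant $A$, and let $Z$ be a totally disconnected metric space without isolated points. Every $\eta$-quasisymmetric map of $X\times Z$ onto itself is bilipschitz. More precisely, it is a $(K,s)$-quasi-similarity for some $s>0$, where $K$ depends only on $\eta$, $Q$ and $A$.
\end{thm}

The closest earlier work, and the simplest earlier proof that we know of, is due to Le Donne and Xie \cite{LX}. They show that fiber-preserving quasisymmetric maps are bilipschitz when, among other conditions, the fibers are snowflake equivalent to unbounded geodesic spaces. In Section 4.2 of \cite{LX} they deduce the Carnot case of Theorem \ref{mainthm}. (See \cite{SX,KMX} for related arguments.) We take three ideas from them: the fibers are preserved because they are the connected components, a nearby parallel fiber can serve as a yardstick along an entire fiber, and the opposite inequality comes from the inverse map.

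We depart from \cite{LX} in two ways. First, we cover a ball by smaller balls where they subdivide a geodesic. This reaches all admissible metrics, whereas their hypothesis on the fibers already fails for some admissible metrics on $\R^2$ (see Section \ref{snowSEC}). Second, our estimate applies directly to an arbitrary pair of points of $X\times Z$. So we do not need their successive steps of proving the result on one fiber, matching the constants of different fibers, and passing to pairs in different fibers.

The count of small balls in a large ball is a standard device. Deng and Ni \cite[Section 2.3]{DN} have recently used it in this setting to find the slope of the map on heights induced by a quasi-isometry. They assume that the quasi-isometry coarsely permutes the level sets, a property which \cite{Dy} obtains from coarse topology. We do not need such an input.

\subsection{Outline}
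Section \ref{prelimSEC} contains the definitions and two standard facts. In Section \ref{metricSEC} we check that admissible metrics are Ahlfors regular. Both theorems are proved in Section \ref{proofSEC}. We do not revisit the results of \cite{Dy} on quasi-isometries or on uniform groups of bilipschitz maps.

\section{Preliminaries}\label{prelimSEC}

We write $d$ for every metric and $B(x,r)$ for the closed ball. Products carry the maximum metric. Replacing a metric by a bilipschitz equivalent one affects neither the hypothesis nor the conclusion of Theorem \ref{mainthm}.

\begin{defn}
An injective map $f$ between metric spaces is
\begin{description}
\item[$\eta$-quasisymmetric,] for a homeomorphism $\eta$ of $[0,\infty)$, if all distinct $p,q,u$ satisfy
$$\frac{d(f(p),f(q))}{d(f(p),f(u))}\leq\eta\left(\frac{d(p,q)}{d(p,u)}\right);$$
\item[bilipschitz] if its \emph{stretch}
$$\lambda_f(p,q)=\frac{d(f(p),f(q))}{d(p,q)},\qquad p\neq q,$$
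is bounded away from $0$ and $\infty$;
\item[a $(K,s)$-quasi-similarity] if $s/K\leq\lambda_f\leq sK$.
\end{description}
\end{defn}

Let $f$ be an $\eta$-quasisymmetric bijection. Rearranging the defining inequality shows that $f^{-1}$ is quasisymmetric with control function $t\mapsto 1/\eta^{-1}(1/t)$, and letting $q\to p$ shows that both maps are continuous (see also \cite[Chapter 10]{He}). Put $H=\max\{1,\eta(1),1/\eta^{-1}(1)\}$. Then both $F=f$ and $F=f^{-1}$ satisfy
\begin{equation}\label{weak}
d(p,q)\leq d(p,u)\quad\Longrightarrow\quad d(F(p),F(q))\leq H\,d(F(p),F(u))
\end{equation}
for all $p,q,u$, distinct or not.

\begin{defn}
Let $Q>0$ and $A\geq1$. A metric space $X$ is \emph{Ahlfors $Q$-regular with constant $A$} if it has a Borel measure $\mu$ with
$$A^{-1}r^Q\leq\mu(B(x,r))\leq A\,r^Q\qquad\text{for all }x\in X\text{ and all }r>0.$$
\end{defn}

In such a space, for $0<r\leq R$,
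\begin{equation}\label{cover}
B(x,R)\text{ is covered by at most }A^2(3R/r)^Q\text{ balls of radius }r.
\end{equation}
Indeed, if $k$ points of $B(x,R)$ have mutual distances greater than $r$, then the balls of radius $r/2$ about them are disjoint and lie in $B(x,3R/2)$, so $k\leq A^2(3R/r)^Q$. When $k$ is as large as possible, the balls of radius $r$ about these points cover $B(x,R)$.

\section{Admissible metrics}\label{metricSEC}

\subsection{Definition and volume of balls}
Let $N$ be a nontrivial connected, simply connected nilpotent Lie group. Let $D$ be a derivation of its Lie algebra whose eigenvalues have positive real parts, and let $\varphi_t$ be the automorphism of $N$ with differential $e^{tD}$. Fix a left invariant Riemannian distance $d_N$. For $x\neq y$, the continuous function $t\mapsto d_N(\varphi_{-t}(x),\varphi_{-t}(y))$ tends to $\infty$ as $t\to-\infty$ and to $0$ as $t\to\infty$. Let $t_0$ be the first time it equals $1$, and put $\rho(x,y)=e^{t_0}$ and $\rho(x,x)=0$. This is the formula for the parabolic visual metric in \cite[Section 3.1]{Dy}.

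\begin{defn}
A metric $d_\varphi$ on $N$ is \emph{admissible} if it is bilipschitz equivalent to $\rho$ for some choice of $D$ and $d_N$.
\end{defn}

Snowflaked visual metrics are included, since replacing $D$ by $D/a$ replaces $\rho$ by $\rho^a$. So is the Carnot-Carath\'eodory metric of a Carnot group: like $\rho$, it is left invariant, it is multiplied by $e^t$ under the dilation $\varphi_t$, and its unit ball is a compact neighborhood of the identity. The next fact is well known.

\begin{lemma}\label{regularLEM}
$(N,d_\varphi)$ is connected and Ahlfors $Q$-regular with $Q=\tr D$.
\end{lemma}
\begin{proof}
Let $V$ be the closed unit $d_N$-ball about the identity and let $U=\bigcup_{s\leq0}\varphi_s(V)$. We have $\rho(x,y)\leq e^t$ exactly when $x^{-1}y\in\varphi_s(V)$ for some $s\leq t$, so
$$\{y:\rho(x,y)\leq e^t\}=x\,\varphi_t(U).$$
Since $e^{sD}\to0$ as $s\to-\infty$, the set $U$ is a compact neighborhood of the identity and the sets $\varphi_t(U)$ form a neighborhood basis there. Thus $d_\varphi$ induces the usual connected topology on $N$. For a left Haar measure $\mu$ we have $\mu(x\,\varphi_t(U))=e^{tQ}\mu(U)$, because $\det e^{tD}=e^{tQ}$. Finally, for a fixed $L$, every $d_\varphi$-ball of radius $r$ lies between the concentric $\rho$-balls of radii $r/L$ and $Lr$.
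\end{proof}

\subsection{A metric that is not a snowflake of a geodesic metric}\label{snowSEC}
This example is needed only for the comparison with \cite{LX}. The metric $d=\max\{|\Delta x_1|,|\Delta x_2|^{1/2}\}$ on $\R^2$ is admissible, with $D=\operatorname{diag}(1,2)$. Suppose that $d^\beta$ is bilipschitz equivalent to a geodesic metric for some $\beta>0$. Cutting the segment from $(0,0)$ to $(1,0)$ into $n$ equal parts gives $1\lesssim n\cdot n^{-\beta}$, so $\beta\leq1$. Cutting a geodesic from $(0,0)$ to $(0,1)$ into $n$ equal parts and adding the changes in $x_2$ gives $1\lesssim n\cdot n^{-2/\beta}$, so $\beta\geq2$. Hence there is no such $\beta$.

\section{Proof of Theorems \ref{mainthm} and \ref{generalthm}}\label{proofSEC}

Let $X$ and $Z$ be as in Theorem \ref{generalthm}, and let $f$ be an $\eta$-quasisymmetric map of $Y=X\times Z$ onto itself. The connected components of $Y$ are the fibers $X\times\{z\}$, so the homeomorphism $f$ permutes them:
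$$f(x,z)=(f_z(x),g(z)),$$
where each $f_z$ is a bijection of $X$ and $g$ is a homeomorphism of $Z$. The map $f^{-1}$ has the same form, with $g^{-1}$ in place of $g$. Let $H$ be as in (\ref{weak}) and set $C=3H^2A^{4/Q}$.

\begin{lemma}\label{keyLEM}
If $p=(x,z)\in Y$, $q\in Y$ and $w\in Z$ satisfy $0<d(z,w)\leq d(p,q)$, then
$$\lambda_f(p,q)\leq C\,\lambda_g(z,w).$$
\end{lemma}
\begin{proof}
Write
$$R=d(p,q),\quad R'=d(f(p),f(q)),\quad r=d(z,w),\quad r'=d(g(z),g(w)).$$
We first claim that
\begin{equation}\label{small}
f_z(B(y,r))\subseteq B(f_z(y),Hr')\qquad\text{for every }y\in X.
\end{equation}
Let $u=f^{-1}(f_z(y),g(w))$. Then $u$ lies in $X\times\{w\}$, so it is at distance at least $r$ from $(y,z)$, while $f(u)$ is at distance exactly $r'$ from $f(y,z)$. For $y'\in B(y,r)$, applying (\ref{weak}) to the points $(y,z)$, $(y',z)$, $u$ gives $d(f_z(y),f_z(y'))\leq Hr'$, as claimed.

Next,
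\begin{equation}\label{large}
B(f_z(x),R')\subseteq f_z(B(x,HR)).
\end{equation}
Indeed, $f_z$ is onto, and if $d(f_z(x),f_z(y))\leq R'$ then (\ref{weak}) for $f^{-1}$, applied to the points $f(p)$, $f(y,z)$, $f(q)$, gives $d(x,y)\leq HR$.

Since $r\leq HR$, by (\ref{cover}) we can cover $B(x,HR)$ by at most $A^2(3HR/r)^Q$ balls of radius $r$. By (\ref{small}) and (\ref{large}), the same number of balls of radius $Hr'$ cover $B(f_z(x),R')$. Taking measures,
$$A^{-1}(R')^Q\leq A^2(3HR/r)^Q\cdot A(Hr')^Q,$$
which says that $R'/R\leq C\,r'/r$.
\end{proof}

The lemma holds for $f^{-1}$ with the same constant, since (\ref{weak}) is symmetric in $f$ and $f^{-1}$.

\medskip
\noindent\emph{Proof of Theorem \ref{generalthm}.}
Let $p=(x,z)$, and let $q,q'\in Y$ be different from $p$. Since $z$ is not isolated and $g$ is continuous, there is $w\neq z$ with
$$d(z,w)\leq d(p,q)\qquad\text{and}\qquad d(g(z),g(w))\leq d(f(p),f(q')).$$
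Apply Lemma \ref{keyLEM} to $f$ at $p,q,w$ and to $f^{-1}$ at $f(p),f(q'),g(w)$. We get
$$\lambda_f(p,q)\leq C\,\lambda_g(z,w)\qquad\text{and}\qquad\frac{1}{\lambda_f(p,q')}\leq\frac{C}{\lambda_g(z,w)},$$
and therefore $\lambda_f(p,q)\leq C^2\lambda_f(p,q')$. Now take any two pairs $p\neq q$ and $p'\neq q'$. If $p\neq p'$, using this inequality twice gives
$$\lambda_f(p,q)\leq C^2\lambda_f(p,p')=C^2\lambda_f(p',p)\leq C^4\lambda_f(p',q'),$$
and if $p=p'$ one use suffices. Hence $0<\sup\lambda_f\leq C^4\inf\lambda_f<\infty$. So $f$ is bilipschitz, and it is a $(C^2,s)$-quasi-similarity with $s=(\sup\lambda_f\cdot\inf\lambda_f)^{1/2}$.
\hfill\rule{2mm}{2mm}

\medskip
\noindent\emph{Proof of Theorem \ref{mainthm}.}
The space $\Q_m$ is totally disconnected and has no isolated points. By Lemma \ref{regularLEM}, Theorem \ref{generalthm} applies with $X=(N,d_\varphi)$ and $Z=\Q_m$.
\hfill\rule{2mm}{2mm}

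\medskip
\noindent{\bf Remark.}
We never used that the domain and the target coincide. The same proof shows that a quasisymmetric bijection $X\times Z\to X'\times Z'$ is bilipschitz whenever both products are as in Theorem \ref{generalthm} with the same exponent $Q$. If the exponents are $Q<Q'$, this applies after raising the metric of the domain to the power $Q/Q'$.

\end{document}
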